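\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Darcy's law and the Bogovskii constant of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Bogovskii constant $C_B$ of every bounded convex domain of $\R^n$ up to an additive absolute constant. If $w$ is the torsion
function and $1/\Lambda$ is the spectral gap of the scalar operator $-\nabla\cdot(w\nabla)$, then $\Lambda\le C_B\le\Lambda+\min\{4n+6,90\}$.
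This follows from a universal form of Darcy's law: in any convex domain, the Stokes flow driven by a force $g$ differs from the Darcy flow with
permeability $w$ by at most $\|w\curl g\|_{L^2}$ in the energy norm, and the constant $1$ is sharp. No smoothness or thinness is assumed. We deduce
inequalities of Payne--Weinberger type for the inf-sup constant $\beta=C_B^{-1/2}$. In terms of the diameter $D$ and the inradius $r$, we have
$\beta\ge\frac27|\Omega|/(D|\partial\Omega|)$ in every dimension, and the best constant in $1/\beta\le c_nD/r$ is $c_n=n/\pi+O(1)$. We also find the
exact leading term of $C_B$ for thinning smooth convex domains.\par\noindent
{\bf Mathematics Subject Classification:} 35F05, 35A23, 35P15, 52A40, 76D07, 76D08.\par\noindent
{\bf Keywords and phrases:} Bogovskii constant, inf-sup constant, Schur complement, torsion function, Darcy's law, convex domains.
\end{abstract}

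\tableofcontents

\section{Introduction}

When can a viscous flow be computed from scalar equations alone? The textbook case is a straight pipe, where the velocity is the driving force
multiplied by the torsion function of the cross section. We show that the same recipe works in \emph{every} convex domain, with an explicit error, and
that it is accurate enough to identify the optimal constant for the divergence equation.

Throughout, $\Omega\subset\R^n$ ($n\ge2$) is a bounded convex open set, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $L^2_0(\Omega)$ is the subspace of
functions with zero mean. For $f\in L^2_0(\Omega)$ the {\bf divergence equation}
\begin{equation}\label{div}
\nabla\cdot u=f\quad\mbox{in }\Omega\,,\qquad u=0\quad\mbox{on }\partial\Omega
\end{equation}
has a unique solution $u_f\in H^1_0(\Omega,\R^n)$ of least Dirichlet energy, which Gazzola, Grunau \& Sperone \cite[Theorem 2.4]{GGS} call
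\emph{privileged}. The {\bf Bogovskii constant}
\[
C_B(\Omega)\doteq\sup_{f\in L^2_0(\Omega)\setminus\{0\}}\frac{\|\nabla u_f\|^2}{\|f\|^2}
\]
is finite \cite[Theorem III.3.1]{Galdi}, and $\beta(\Omega)\doteq C_B(\Omega)^{-1/2}$ is the inf-sup (or LBB) constant. It is proved in \cite{GGS} that
$C_B\ge n$, the value for balls. Pressure estimates and error bounds for the Stokes equations, however, call for \emph{upper} bounds, and the value of
$C_B$ is known for very few shapes.

Let $w\in H^1_0(\Omega)$ be the {\bf torsion function}, $-\Delta w=1$ in $\Omega$, and put
\begin{equation}\label{Lambda}
\E(q)\doteq\int_\Omega w|\nabla q|^2\,,\qquad
\Lambda(\Omega)\doteq\sup_{q\in H^1(\Omega)\cap L^2_0(\Omega)\setminus\{0\}}\frac{\|q\|^2}{\E(q)}\,,\qquad\gamma_n\doteq\min\{4n+6,\,90\}\,.
\end{equation}
Thus $\Lambda$ is the Poincar\'e constant of a scalar second-order operator. Our main result, Theorem \ref{main}, states that
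\begin{equation}\label{intro1}
\Lambda(\Omega)\ \le\ C_B(\Omega)\ \le\ \Lambda(\Omega)+\gamma_n\,.
\end{equation}
The error is \emph{additive}, and it is bounded independently of the shape and of the dimension. Hence $C_B/\Lambda\to1$ along every sequence of convex
domains with $C_B\to\infty$, whether this is caused by thinning, by sharpening edges and vertices, or by growing dimension. The inequality holds for
the underlying operators, so it also locates the large Cosserat eigenvalues.

The reason behind \eqref{intro1} is Theorem \ref{darcy}. Let $u$ be the incompressible no-slip Stokes flow driven by a force $g$, and let
$U=w(g-\nabla\psi)$ be the incompressible Darcy flow with permeability $w$. Then
\begin{equation}\label{intro2}
\|\nabla(u-U)\|\le\|w\curl g\|\,,
\end{equation}
and a similar estimate holds when the divergence is prescribed. Both rest on the weighted inequalities of Section \ref{sec:weighted}, where the
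concavity of $\sqrt w$ supplies exactly the sign that is needed.

Section \ref{sec:geom} contains the geometric consequences. If $D$ is the diameter and $r$ the inradius of $\Omega$, Theorem \ref{PW} gives
\begin{equation}\label{intro3}
C_B(\Omega)\le\Big(\frac{n+1}{\pi}+2\Big)^2\frac{D^2}{r^2}+\gamma_n-4
\qquad\mbox{and}\qquad
\beta(\Omega)\ge\frac27\,\frac{|\Omega|}{D\,|\partial\Omega|}\,.
\end{equation}
The factor $1/\pi$ in the first inequality is optimal. The second is optimal up to an absolute factor in each dimension. Corollary \ref{thin} gives the
exact asymptotics of $C_B$ for thinning smooth convex domains, and the Appendix tests our bounds on ellipsoids, cylinders and cones. We do not
determine the best additive constant in \eqref{intro1}, nor the best coefficient of $D^2/r^2$ in a fixed dimension; see Open Problems \ref{op1} and
\ref{op2}.

\medskip\noindent
\textbf{Earlier work and bibliographical notes.}

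Exact values of $C_B$ are rare. The history of the ball is told in \cite{GGS}. Since then, Wheeler \cite{Wheeler} has shown that balls are the only
minimisers, Liu \cite{Liu} has computed $C_B$ for regular polygons, and Ando, Kang, Miyanishi \& Putinar \cite[Chapter 10]{AKMP} have computed it for
ellipsoids, using polynomial pressures and weighted integral identities.

For planar star-shaped domains, explicit upper bounds go back to Horgan \& Payne \cite{HP}, as corrected by Costabel \& Dauge \cite{CD}. They give
$C_B\le4D^2/r^2$ for convex planar domains, which is better than the first inequality in \eqref{intro3} when $n=2$. For star-shaped domains in higher
dimensions, the bounds in \cite{Duran,Galdi} involve powers of the eccentricity that grow with $n$, and \cite[Open Problem 3]{GGS} asks for bounds
without this defect. For convex domains, an estimate $C_B\le c(n)D^2/r^2$ already follows from an affine change of variables, or by combining
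\cite{CW} with \cite{Zsuppan}. What \eqref{intro3} adds is an explicit and asymptotically optimal $c(n)$. The order of growth of $C_B$ in stretched
domains was found in \cite{CO,Dobrowolski}.

Comparisons between $C_B$ and scalar weighted Poincar\'e constants are known with the weight ${\rm dist}(\cdot,\partial\Omega)^2$, see
\cite{Duran,Zsuppan}. At the level of operators they were obtained by Sande, Koch, Kuchta \& Mardal \cite{SKKM} for slender domains (with a constant
weight), and by Xin, Xie \& Gong \cite{XXG} for all domains supporting a Hardy inequality. These results do not need convexity, but they hold up to
multiplicative constants and so do not identify the leading term. Rigorous lubrication theory, see e.g.\ \cite{BC,Wilkening}, treats thin films with a
given profile, on which the constants depend. We are not aware of an earlier estimate like \eqref{intro2}, valid uniformly over all convex shapes.

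The left inequality in \eqref{intro1} is elementary. Its restriction to linear functions $q$ is the estimate used in \cite{Wheeler}, and it is in the
spirit of Torquato's bound on the permeability of porous media \cite{Torquato}; the torsion function also drives the proof of $C_B\ge n$ in \cite{GGS}.
Our contribution is the right inequality. Its starting point is a weighted variant of the identities of Reilly and Grisvard
\cite[Theorem 3.1.1.1]{Grisvard}; for second-order estimates with log-concave weights see \cite{ACP}. Optimal transport was used to prove Poincar\'e
inequalities on convex sets by Brasco \& Santambrogio \cite{BS}, among others.

\section{The Bogovskii constant and the torsion function}

\subsection{Preliminaries}

We write $d(x)\doteq{\rm dist}(x,\partial\Omega)$, which is a concave function on $\Omega$. Matrices carry the Frobenius norm, and
\[
|\curl v|^2\doteq\sum_{i<j}(\partial_iv_j-\partial_jv_i)^2=|\nabla v|^2-\sum_{i,j}\partial_iv_j\,\partial_jv_i\,.
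\]
The norm of $H^{-1}$ is dual to $\|\nabla\cdot\|$, the $L^2$-norm of the gradient. The torsion function belongs to $C^\infty(\Omega)\cap C(\overline\Omega)$,
and $w\ge d^2/(2n)$ by comparison with inscribed balls. Besides standard elliptic theory, we use three classical results.

\begin{itemize}
\item[(A)] \emph{The function $\sqrt w$ is concave in $\Omega$.} This is due to Makar-Limanov \cite{ML} for $n=2$; see Kennington \cite{Kennington} for all $n$.
\item[(B)] \emph{If $\omega$ is a positive log-concave function on $\Omega$, and $q$ is Lipschitz with $\int_\Omega\omega q=0$, then
$\int_\Omega\omega q^2\le(D/\pi)^2\int_\Omega\omega|\nabla q|^2$.} This is the weighted form \cite{FNT} of the inequality of Payne \& Weinberger \cite{PW}.
\item[(C)] \emph{If $\Omega'$ is a nonempty bounded open set, there is a convex function $\varphi$ on $\Omega$ such that $\nabla\varphi\in\Omega'$ and
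$\det\nabla^2\varphi=|\Omega'|/|\Omega|$ a.e.\ in $\Omega$, the Hessian being that of Alexandrov.} See Brenier \cite{Brenier} and McCann \cite{McCann}.
\end{itemize}

By (A), the symmetric matrix
\begin{equation}\label{M}
M\doteq\nabla w\otimes\nabla w-2w\nabla^2w\qquad\mbox{satisfies}\qquad M\ge0\,,\quad \tr M=|\nabla w|^2+2w\,.
\end{equation}
Since the tangent planes of $\sqrt w$ are nonnegative on $\Omega$, we also have
\begin{equation}\label{grad}
d\,|\nabla w|\le2w\,.
\end{equation}
Moreover, $\nabla w$ vanishes only where $w$ is maximal. Hence, for $0<t<\max w$, the set $\Omega_t\doteq\{w>t\}\Subset\Omega$ is convex and has smooth
boundary.

The first lemma is the usual ground state substitution.

\begin{lemma}\label{ground}
Every $\phi\in H^1_0(\Omega,\R^n)$ satisfies
\begin{equation}\label{hardy}
\int_\Omega\frac{|\phi|^2}{w}+\int_\Omega w^2\Big|\nabla\frac{\phi}{w}\Big|^2\le\|\nabla\phi\|^2\,.
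\end{equation}
If $v\in H^1_{\rm loc}(\Omega,\R^n)$ and $\sqrt w\,v$, $w\nabla v$ are square integrable, then $wv\in H^1_0(\Omega,\R^n)$ and
\begin{gather}
\|\nabla(wv)\|^2\le\|\sqrt w\,v\|^2+\|w\nabla v\|^2\,,\label{energy}\\
\int_\Omega\nabla(wv):\nabla\phi=\int_\Omega v\cdot\phi+\int_\Omega w^2\,\nabla v:\nabla\frac\phi w\qquad\forall\phi\in C^\infty_c(\Omega,\R^n)\,.\label{bilinear}
\end{gather}
\end{lemma}
\begin{proof}
With $\eta=\phi/w$ we have $\nabla(wv):\nabla(w\eta)=w^2\nabla v:\nabla\eta+\nabla w\cdot\nabla(w\,v\cdot\eta)$. Integrating and using $-\Delta w=1$ gives
\eqref{bilinear}. The choice $v=\eta$ gives equality in \eqref{hardy} for test functions, and Fatou's lemma gives \eqref{hardy} in general. The same
computation with $w_t\doteq(w-t)_+$ yields $\|\nabla(w_tv)\|^2=\int_\Omega w_t|v|^2+\int_\Omega w_t^2|\nabla v|^2$. So $w_tv$ is bounded in $H^1_0$ and
converges weakly to $wv$ as $t\to0$, which proves \eqref{energy}.
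\end{proof}

Let $\V\doteq\{q\in H^1_{\rm loc}(\Omega);\ \E(q)<\infty\}$.

\begin{lemma}\label{space}
We have $\V\subset L^2(\Omega)$, and $H^1(\Omega)$ is dense in $\V$ for the norm $(\|q\|^2+\E(q))^{1/2}$. Moreover,
\begin{equation}\label{easy}
\Big|\int_\Omega fq\Big|\le\|\nabla u_f\|\,\E(q)^{1/2}\qquad\forall f\in L^2_0(\Omega)\,,\ \forall q\in\V\,.
\end{equation}
In particular $\Lambda(\Omega)\le C_B(\Omega)$, and $\V\cap L^2_0(\Omega)$ is a Hilbert space with norm $\E^{1/2}$.
\end{lemma}
\begin{proof}
For $q\in H^1(\Omega)$ we have $\int_\Omega fq=-\int_\Omega u_f\cdot\nabla q$, so \eqref{easy} follows from the Cauchy--Schwarz inequality and
\eqref{hardy}. Taking $f=q$ with zero mean, we get $\Lambda\le C_B<\infty$.

Now let $q\in\V$. We may assume $0\in\Omega$, so that $w(\theta x)\ge\theta^2w(x)$ for $0<\theta<1$, by (A). The function $q_\theta(x)\doteq q(\theta x)$
belongs to $H^1(\Omega)$ and satisfies $\E(q_\theta)\le\theta^{-n}\E(q)$. As $\theta\to1$ it converges to $q$ in $H^1_{\rm loc}(\Omega)$. These two facts
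imply $\E(q_\theta-q)\to0$. Since $\Lambda<\infty$, the functions $q_\theta$ minus their means form a Cauchy family in $L^2(\Omega)$. Together with the local
convergence, this shows that $q\in L^2(\Omega)$ and $q_\theta\to q$ in $L^2(\Omega)$. The remaining claims follow.
\end{proof}

\subsection{Two weighted inequalities}\label{sec:weighted}

The next lemma is the core of the paper. We state it on the level sets $\Omega_t$, where everything is smooth.

\begin{lemma}\label{key}
Let $0<t<\max w$, let $v\in C^\infty(\overline{\Omega_t},\R^n)$ be tangent to $\partial\Omega_t$, and put $f\doteq\nabla\cdot(wv)$.
\begin{itemize}
\item[(a)] If $f=0$, then $\displaystyle\int_{\Omega_t}w^2|\nabla v|^2\le\int_{\Omega_t}w^2|\curl v|^2$.
\item[(b)] If $\curl v=0$, then $\displaystyle\int_{\Omega_t}w^2|\nabla v|^2\le\gamma_n\int_{\Omega_t}f^2$.
\end{itemize}
\end{lemma}
\begin{proof}
All integrals are over $\Omega_t$. We put
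\[
A\doteq w\,\nabla\cdot v\,,\qquad B\doteq\nabla w\cdot v\,,\qquad X^2\doteq\int w^2|\nabla v|^2\,,\qquad F^2\doteq\int f^2\,,
\]
so that $f=A+B$ in $\Omega_t$ and $B=0$ on $\partial\Omega_t$.

\underline{Step 1: an identity, and the proof of (a).} Consider the vector field
\[
\Phi\doteq w^2\big[(\nabla\cdot v)v-(v\cdot\nabla)v\big]+2wB\,v\,.
\]
Since $v\cdot\nabla B=\nabla^2w\,v\cdot v+\nabla w\cdot(v\cdot\nabla)v$, the terms containing $\nabla w\cdot(v\cdot\nabla)v$ cancel in its divergence:
\[
\nabla\cdot\Phi=A^2+4AB+2B^2+2w\nabla^2w\,v\cdot v-w^2\sum_{i,j}\partial_iv_j\,\partial_jv_i\,.
\]
By \eqref{M} we have $2w\nabla^2w\,v\cdot v=B^2-Mv\cdot v$. The resulting quadratic form in $A$ and $B$ has the factor $f$, namely
$A^2+4AB+3B^2=f(f+2B)$. Therefore
\[
\nabla\cdot\Phi=f(f+2B)-Mv\cdot v-w^2|\nabla v|^2+w^2|\curl v|^2\,.
\]
On $\partial\Omega_t$ the outer normal is $\nu=-\nabla w/|\nabla w|$, and $B=v\cdot\nabla B=0$ because $v$ is tangent. Hence
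\[
\Phi\cdot\nu=\frac{t^2\,\nabla w\cdot(v\cdot\nabla)v}{|\nabla w|}=-\frac{t^2\,\nabla^2w\,v\cdot v}{|\nabla w|}=\frac{t\,Mv\cdot v}{2|\nabla w|}\ge0\,.
\]
The Divergence Theorem and $M\ge0$ now give
\begin{equation}\label{reilly}
X^2\le\int w^2|\curl v|^2+\int f(f+2B)\,,
\end{equation}
which contains (a).

\underline{Step 2: proof of (b) with the constant $4n+6$.} From now on $\curl v=0$. We have $f+2B=3f-2A$ and $|A|\le\sqrt n\,w|\nabla v|$. So \eqref{reilly}
yields
\[
X^2\le3F^2+2\sqrt n\,FX\le(3+2n)F^2+\tfrac12X^2\,,
\]
that is, $X^2\le(4n+6)F^2$.

\underline{Step 3: an auxiliary weight.} To remove the dimension we shall estimate $B$ through an elliptic equation. The appropriate weight $\ell$ is
defined by
\[
P\doteq|\nabla w|^2+2w\,,\qquad\ell\doteq\frac{w}{\sqrt P}\,,\qquad b\doteq\frac{\nabla w}{w}\,,\qquad c\doteq\frac{\nabla\ell}{\ell}\,,\qquad
s\doteq\frac{|\nabla w|^2}{P}\in[0,1]\,.
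\]
Directly from the definitions,
\begin{equation}\label{alg1}
\ell^2|b|^2=s\,,\qquad\frac{\ell^2}{w}=\frac{1-s}{2}\,,\qquad\nabla\cdot b=-\frac1w-|b|^2\,.
\end{equation}
By \eqref{M}, the matrix $N\doteq M/P$ is nonnegative with trace one. Hence its eigenvalues lie in $[0,1]$ and $|N|\le1$. From
$\nabla P=2\nabla^2w\nabla w+2\nabla w=Pb-Mb$ we get $c=\frac12(b+Nb)$, and thus
\begin{equation}\label{alg2}
b\cdot c-|c|^2=\tfrac14\big(|b|^2-|Nb|^2\big)\ge0\,,\qquad\tfrac12|b|^2\le b\cdot c\le|b|^2\,.
\end{equation}
Furthermore,
\begin{equation}\label{alg3}
|2w\nabla^2w|^2=|\nabla w|^4-2M\nabla w\cdot\nabla w+|M|^2\le(s^2+1)P^2\le(1+s)P^2\,.
\end{equation}

\underline{Step 4: proof of (b) with the constant $90$.} Since $\nabla w$ is harmonic and $\Delta v=\nabla(\nabla\cdot v)$, we have
\[
\Delta B=2\nabla^2w:\nabla v+\nabla w\cdot\nabla\Big(\frac{f-B}{w}\Big)\,.
\]
Put $\zeta\doteq\ell B$, which vanishes on $\partial\Omega_t$, and notice that
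\[
\nabla\cdot(\ell\zeta\nabla w)=\ell w\,\Theta\,,\qquad\mbox{where}\quad\Theta\doteq b\cdot\nabla\zeta+\Big(b\cdot c-\frac1w\Big)\zeta\,.
\]
We multiply the equation for $B$ by $-\ell\zeta$ and integrate by parts:
\begin{equation}\label{tested}
\int\big(|\nabla\zeta|^2-|c|^2\zeta^2\big)+\int\zeta\Theta=\int f\ell\Theta-2\int\ell^2B\,\nabla^2w:\nabla v\,.
\end{equation}
By \eqref{alg1}, $2\int\zeta\,b\cdot\nabla\zeta=\int(w^{-1}+|b|^2)\zeta^2$. With $\xi\doteq\nabla\zeta-\zeta b$, it follows that
\[
\int|\nabla\zeta|^2=\int|\xi|^2+\int\frac{\zeta^2}{w}\,,\qquad\int\zeta\Theta=\int\Big(\frac{|b|^2}2+b\cdot c-\frac1{2w}\Big)\zeta^2\,.
\]
Let $Z^2\doteq\int|\xi|^2$ and $Y^2\doteq\int(1+s)B^2$. By \eqref{alg1} and \eqref{alg2}, the left hand side of \eqref{tested} equals
\[
Z^2+\int\Big(\frac{|b|^2}{2}+\frac1{2w}+b\cdot c-|c|^2\Big)\zeta^2\ \ge\ Z^2+\frac{Y^2}{4}\,.
\]
On the right hand side of \eqref{tested} we have
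\[
\ell\Theta=\ell b\cdot\xi+\Big(s+\ell^2b\cdot c-\frac{1-s}2\Big)B\,.
\]
Here $|\ell b|\le1$. By \eqref{alg2} the bracket lies between $2s-\frac12$ and $\frac52s-\frac12$, so its modulus is at most $1+s\le\sqrt{2(1+s)}$. Also,
\eqref{alg3} gives $|2\ell^2\nabla^2w:\nabla v|\le\sqrt{1+s}\,w|\nabla v|$. Altogether,
\[
Z^2+\tfrac14Y^2\le FZ+\sqrt2\,FY+XY\,.
\]
Using $FZ\le Z^2+F^2/4$ here, and recalling \eqref{reilly}, we arrive at
\begin{equation}\label{two}
Y^2\le F^2+4Y\big(\sqrt2\,F+X\big)\qquad\mbox{and}\qquad X^2\le F^2+2FY\,.
\end{equation}
If $F=0$, then $X=0$. Otherwise we normalise $F=1$. If $Y\le44$, then $X^2\le89$. If $Y>44$, the first inequality in \eqref{two} gives $Y\le5.7+4X$, and
the second gives $X^2\le12.4+8X$. Then $X\le4+\sqrt{28.4}<9.4$, so that $X^2<90$ in both cases.
\end{proof}

\subsection{Darcy's law with a universal error bound}

Let $f\in L^2_0(\Omega)$ and $g\in H^1(\Omega,\R^n)$. We compare the weak solution $(u,p)\in H^1_0(\Omega,\R^n)\times L^2_0(\Omega)$ of the generalised Stokes
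system
\begin{equation}\label{stokes}
-\Delta u+\nabla p=g\,,\qquad\nabla\cdot u=f\qquad\mbox{in }\Omega
\end{equation}
with the solution of the Darcy system
\begin{equation}\label{darcysys}
U=w(g-\nabla\psi)\,,\qquad\nabla\cdot U=f\qquad\mbox{in }\Omega\,.
\end{equation}
More precisely, by Lemma \ref{space} and the Riesz Theorem there is a unique $\psi\in\V\cap L^2_0(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega w\,(\nabla\psi-g)\cdot\nabla q=\int_\Omega fq\qquad\forall q\in\V\,,
\end{equation}
and $U$ is defined by the first equation in \eqref{darcysys}. To compute $U$ one solves two scalar problems, first for $w$ and then for $\psi$.

\begin{theorem}\label{darcy}
For every bounded convex domain $\Omega\subset\R^n$, every $f\in L^2_0(\Omega)$ and every $g\in H^1(\Omega,\R^n)$, the field $v\doteq g-\nabla\psi$ belongs to
$H^1_{\rm loc}(\Omega,\R^n)$ and
\begin{equation}\label{reg}
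\|w\nabla v\|\le\|w\curl g\|+\sqrt{\gamma_n}\,\|f\|\,.
\end{equation}
The Darcy flow $U=wv$ belongs to $H^1_0(\Omega,\R^n)$, solves \eqref{div}, and satisfies
\begin{equation}\label{error}
\Big(\|\nabla(u-U)\|^2+\|\nabla(p-\psi)\|^2_{H^{-1}(\Omega)}\Big)^{1/2}\le\|w\curl g\|+\sqrt{\gamma_n}\,\|f\|\,.
\end{equation}
\end{theorem}
\begin{proof}
Assume first that $f\in C^\infty_c(\Omega)$ has zero mean and that $g\in C^\infty(\overline\Omega,\R^n)$. Fix $t_0>0$ with ${\rm supp}\,f\subset\Omega_{t_0}$.
For $0<t<t_0$ let $\psi_t\in C^\infty(\overline{\Omega_t})$ solve the uniformly elliptic Neumann problem
\[
\nabla\cdot\big(w(g-\nabla\psi_t)\big)=f\ \mbox{ in }\Omega_t\,,\qquad(g-\nabla\psi_t)\cdot\nu=0\ \mbox{ on }\partial\Omega_t\,,\qquad\int_{\Omega_{t_0}}\psi_t=0\,.
\]
By linearity, $v_t\doteq g-\nabla\psi_t$ is the sum of the two fields obtained by replacing $f$, respectively $g$, with $0$. Lemma \ref{key}(a) applies to
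the first and Lemma \ref{key}(b) to the second. Therefore
\begin{equation}\label{regt}
\|w\nabla v_t\|_{L^2(\Omega_t)}\le\|w\curl g\|+\sqrt{\gamma_n}\,\|f\|\,.
\end{equation}
Testing the equation with $\psi_t$ and using the Poincar\'e inequality in $\Omega_{t_0}$, we see that $\int_{\Omega_t}w|\nabla\psi_t|^2$ stays bounded as
$t\to0$. Along a sequence $t\to0$, the functions $\psi_t$ thus converge weakly in $H^1_{\rm loc}(\Omega)$ to some $\widetilde\psi\in\V$, and
$\chi_{\Omega_t}\sqrt w\,\nabla\psi_t\rightharpoonup\sqrt w\,\nabla\widetilde\psi$ in $L^2(\Omega)$. Every $q\in\V$ is an admissible test function on $\Omega_t$.
Hence $\widetilde\psi$ satisfies \eqref{weak}, so $\nabla\widetilde\psi=\nabla\psi$. Now \eqref{reg} follows from \eqref{regt} by lower semicontinuity on
compact subsets of $\Omega$.

The map $(f,g)\mapsto\sqrt w\,v$ is continuous from $L^2_0\times H^1$ to $L^2$. By density and lower semicontinuity, \eqref{reg} extends to all data. Lemma
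\ref{ground} then gives $U\in H^1_0(\Omega,\R^n)$, and \eqref{weak} gives $\nabla\cdot U=f$.

Subtracting the weak form of \eqref{stokes} from \eqref{bilinear}, we obtain for $\phi\in C^\infty_c(\Omega,\R^n)$
\[
\int_\Omega\nabla(U-u):\nabla\phi-\int_\Omega(\psi-p)\,\nabla\cdot\phi=\int_\Omega w^2\,\nabla v:\nabla\frac{\phi}{w}\le\|w\nabla v\|\,\|\nabla\phi\|\,,
\]
where the last step uses \eqref{hardy}. Let $z\in H^1_0(\Omega,\R^n)$ be the Riesz representative of $\phi\mapsto\int_\Omega(\psi-p)\nabla\cdot\phi$. Then
$\|\nabla z\|=\|\nabla(p-\psi)\|_{H^{-1}(\Omega)}$, and we have shown that $\|\nabla(U-u-z)\|\le\|w\nabla v\|$. Since $U-u$ is divergence-free, it is
orthogonal to $z$, and \eqref{error} follows.
\end{proof}

For $f=0$ we obtain \eqref{intro2}. To appreciate its size, suppose that $\Omega$ lies in a slab of width $\eps$, so that $w\le\eps^2/8$. The energy
estimate for the flow itself is $\|\nabla u\|\le\eps\|g\|/\pi$, whereas
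\[
\|\nabla(u-U)\|\le\frac{\eps^2}{8}\,\|\curl g\|\,.
\]
A full power of $\eps$ is gained, whatever the lateral boundary looks like, and without boundary layer correctors.

The constant $1$ in \eqref{intro2} cannot be lowered in any domain. Indeed, take increasingly oscillating divergence-free test fields $\phi_k$, supported in
a fixed compact set, with $\|\nabla\phi_k\|=1$ and $\|\phi_k\|\to0$. For $g_k=\phi_k/w$ the Darcy flow is $\phi_k$, while the Stokes flow tends to $0$ in
$H^1_0$. Since $\|\curl\phi_k\|=\|\nabla\phi_k\|$, both sides of \eqref{intro2} tend to $1$.

\subsection{A scalar characterisation of the Bogovskii constant}

For $g=0$ the solution of \eqref{stokes} is the privileged solution $u_f$, together with its pressure $p_f$. We write $\psi_f$ for the corresponding solution of
\eqref{weak}. The map $f\mapsto p_f$ is the inverse of the \emph{Schur complement} $\mathcal S$ of the Stokes operator, and its eigenvalues are the finite
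\emph{Cosserat eigenvalues}, see \cite[Section 2.4]{GGS}. The map $\G:f\mapsto\psi_f$ is the inverse of $-\nabla\cdot(w\nabla)$. Both are bounded and
self-adjoint on $L^2_0(\Omega)$, and
\begin{equation}\label{forms}
\int_\Omega f\,\mathcal S^{-1}f=\|\nabla u_f\|^2\,,\qquad
\int_\Omega f\,\G f=\E(\psi_f)=\sup_{q\in\V\cap L^2_0(\Omega)\setminus\{0\}}\frac{\big(\int_\Omega fq\big)^2}{\E(q)}\,.
\end{equation}
In particular $\|\mathcal S^{-1}\|=C_B(\Omega)$ and, by the density in Lemma \ref{space}, $\|\G\|=\Lambda(\Omega)$.

\begin{theorem}\label{main}
For every bounded convex domain $\Omega\subset\R^n$ one has
\begin{equation}\label{operator}
\G\le\mathcal S^{-1}\le\G+\gamma_nI
\end{equation}
in the sense of quadratic forms on $L^2_0(\Omega)$. Consequently,
\begin{equation}\label{constants}
\Lambda(\Omega)\le C_B(\Omega)\le\Lambda(\Omega)+\min\{4n+6,\,90\}\,.
\end{equation}
Moreover, for all $f\in L^2_0(\Omega)$,
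\begin{equation}\label{privileged}
\|\nabla(u_f+w\nabla\psi_f)\|\le\sqrt{\gamma_n}\,\|f\|\,,\qquad\|p_f-\psi_f\|\le\gamma_n\|f\|\,.
\end{equation}
\end{theorem}
\begin{proof}
The left inequality in \eqref{operator} follows from \eqref{easy} and \eqref{forms}. By Theorem \ref{darcy}, the field $-w\nabla\psi_f$ solves \eqref{div}. The
minimality of $u_f$, together with \eqref{energy} and \eqref{reg}, gives
\[
\|\nabla u_f\|^2\le\|\nabla(w\nabla\psi_f)\|^2\le\E(\psi_f)+\|w\nabla^2\psi_f\|^2\le\E(\psi_f)+\gamma_n\|f\|^2\,.
\]
This is the right inequality in \eqref{operator}. Taking the supremum over $\|f\|=1$ yields \eqref{constants}. The first bound in \eqref{privileged} is
contained in \eqref{error}. The second holds because, by \eqref{operator}, the self-adjoint operator $\mathcal S^{-1}-\G$ has norm at most $\gamma_n$.
\end{proof}

We add three remarks. First, by \eqref{operator} the $k$-th largest min-max values of $\mathcal S^{-1}$ and of $\G$ differ by at most $\gamma_n$, for every
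$k$. Second, the bounds in \eqref{privileged} do not involve $C_B$, although $\|\nabla u_f\|$ and $\|p_f\|$ can be as large as $\sqrt{C_B}\,\|f\|$ and
$C_B\|f\|$. So the part of the privileged solution that blows up as the domain degenerates is entirely described by the scalar problem. Third, the left
inequality in \eqref{constants} is an equality for all ellipsoids, see Example \ref{ell}. On the other hand, some additive term is necessary in
\eqref{operator}: one has $\mathcal S^{-1}\ge I$ by \cite[Lemma 2.1]{GGS}, while $\G$ is the inverse of an unbounded operator.

\begin{problem}\label{op1}
Find the supremum of $C_B-\Lambda$ over convex domains, in a given dimension or in all dimensions. We do not expect $90$ to be close to it.
\end{problem}

\section{Geometric bounds}\label{sec:geom}

\subsection{Inequalities of Payne--Weinberger type}

The weight $w$ appears on one side only of the quotient \eqref{Lambda}, so (B) does not bound $\Lambda$ directly. We bridge the gap by moving mass away from
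the boundary.

\begin{theorem}\label{PW}
Let $\Omega\subset\R^n$ be a bounded convex domain with diameter $D$ and inradius $r$. Then
\begin{equation}\label{PW1}
C_B(\Omega)\le\Big(\frac{n+1}{\pi}+2\Big)^2\frac{D^2}{r^2}+\gamma_n-4
\end{equation}
and
\begin{equation}\label{PW2}
C_B(\Omega)\le\Big(\frac72\,\frac{D\,|\partial\Omega|}{|\Omega|}\Big)^2.
\end{equation}
The least constant $c_n$ such that $\sqrt{C_B}\le c_nD/r$ for all bounded convex domains of $\R^n$ satisfies $c_n=n/\pi+O(1)$ as $n\to\infty$. In no
dimension can $7/2$ be replaced in \eqref{PW2} by a number smaller than $1/\pi$.
\end{theorem}
\begin{proof}
\underline{Step 1: a general bound for $\Lambda$.} Suppose that $\delta>0$, $\lambda\ge0$, and that a measurable map $T:\Omega\to\Omega$ satisfies
\begin{equation}\label{T}
d(T(x))\ge\delta\ \mbox{ a.e.}\,,\qquad\nabla\cdot(T(x)-x)\ge-\lambda\ \mbox{ in the sense of distributions}.
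\end{equation}
We claim that
\begin{equation}\label{claim}
\Lambda(\Omega)\le K^2-4\,,\qquad\mbox{where}\quad K\doteq\Big(\frac{\lambda+1}{\pi}+2\Big)\frac D\delta\,.
\end{equation}
Let $q\in C^\infty(\overline\Omega)$ satisfy $\int_\Omega wq=0$ and $\E(q)=1$. Subtracting the mean does not increase $\|q\|$, so it suffices to show that
$\|q\|^2\le K^2-4$. Put $J^2\doteq\int_\Omega d^2q^2/w$, which is finite because $w\ge d^2/(2n)$. The Cauchy--Schwarz inequality and (B), with $\omega=w$, give
\begin{equation}\label{CS}
\int_\Omega d\,|q|\,|\nabla q|\le J\,,\qquad\int_\Omega d\,q^2\le J\,\|\sqrt w\,q\|\le\frac D\pi\,J\,.
\end{equation}

Let $b=\nabla w/w$ as before, so that $d|b|\le2$ by \eqref{grad}. The locally Lipschitz field $d^2q^2b$ is $O(d)$ and has the bounded divergence
\[
\Big(-\frac{d^2}{w}-d^2|b|^2+2d\,b\cdot\nabla d\Big)q^2+2d^2q\,b\cdot\nabla q\,,
\]
whose integral therefore vanishes. As $2d\,b\cdot\nabla d-d^2|b|^2\le|\nabla d|^2=1$, we infer from \eqref{CS} that
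\begin{equation}\label{J}
J^2\le\|q\|^2+4J\,.
\end{equation}

Since $d$ is concave, $\nabla d(x)\cdot(T(x)-x)\ge\delta-d(x)$ a.e. Moreover $|T(x)-x|\le D-\delta$, because $\Omega$ contains the ball of radius $\delta$ centred
at $T(x)$. Testing the second condition in \eqref{T} with the nonnegative function $dq^2\in W^{1,1}_0(\Omega)$ gives
$\int_\Omega(T-x)\cdot\nabla(dq^2)\le\lambda\int_\Omega dq^2$. Hence
\[
\delta\,\|q\|^2\le(\lambda+1)\int_\Omega d\,q^2+2(D-\delta)\int_\Omega d\,|q|\,|\nabla q|\,.
\]
By \eqref{CS} this yields $\|q\|^2\le(K-2)J$. Inserted into \eqref{J}, it gives $J\le K+2$. So $\|q\|^2\le K^2-4$, and \eqref{claim} is proved.

\underline{Step 2: proof of \eqref{PW1}.} Let $T$ be the constant map onto the centre of a largest inscribed ball. Then \eqref{T} holds with $\delta=r$ and
$\lambda=n$, and \eqref{PW1} follows from \eqref{claim} and Theorem \ref{main}.

\underline{Step 3: proof of \eqref{PW2}.} Let $\delta\doteq\frac9{10}|\Omega|/|\partial\Omega|$ and $\Omega'\doteq\{d>\delta\}$. The sets $\{d>t\}$ are convex subsets
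of $\Omega$, so their perimeters do not exceed $|\partial\Omega|$. By the coarea formula, $|\Omega'|\ge|\Omega|-\delta|\partial\Omega|=|\Omega|/10$. Let
$T=\nabla\varphi$ be given by (C). The distributional Laplacian of a convex function dominates the trace of its Alexandrov Hessian. The inequality between
arithmetic and geometric means then gives
\[
\nabla\cdot T\ge n\,10^{-1/n}\ge n-\log10\,.
\]
Thus \eqref{T} holds with $\lambda=\log 10$. Writing $\sigma\doteq D|\partial\Omega|/|\Omega|$, we find
$K=\frac{10}9\big(\frac{1+\log10}{\pi}+2\big)\sigma<3.4\,\sigma$. The isoperimetric and isodiametric inequalities give $\sigma\ge2n\ge4$, whence
$\gamma_n-4\le2\sigma+2\le\frac58\sigma^2$. By Theorem \ref{main},
\[
C_B(\Omega)\le(11.56+0.625)\,\sigma^2<\tfrac{49}4\,\sigma^2\,.
\]

\underline{Step 4: optimality.} Since $D\ge2r$ and $\gamma_n\le90$, \eqref{PW1} gives $c_n\le n/\pi+O(1)$. The cylinders of Example \ref{cyl} give
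$c_n\ge\sqrt{n^2-1}/\pi$, as well as the last assertion.
\end{proof}

In the physical dimension $n=3$, inequality \eqref{PW1} yields
\[
C_B(\Omega)\le10.72\,\frac{D^2}{r^2}+14\,.
\]
By Example \ref{cone}, the coefficient $10.72$ cannot be lowered below $32/9$. So, as $D/r\to\infty$, the resulting bound for $\beta$ is within a factor $1.74$
of the best possible one.

\begin{problem}\label{op2}
Is $C_B(\Omega)\le\frac{32}{9}D^2/r^2$ for every bounded convex $\Omega\subset\R^3$? In other words, are thin circular cones the worst case?
\end{problem}

\subsection{Thinning domains}

Because the error in Theorem \ref{main} is additive, exact asymptotics for $C_B$ can be read off from the scalar problem. We illustrate this for smooth
rods and plates. Let $1\le m<n$ and write points as $(x,y)\in\R^m\times\R^{n-m}$. Let $G$ be the projection of $\Omega$ onto $\R^m$. For $x\in G$, let
$W_0(x,\cdot)$ be the torsion function of the section $\{y;\ (x,y)\in\Omega\}$, let $a(x)$ be the measure of this section, and let
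$\tau(x)\doteq\int W_0(x,y)\,dy$ be its torsional rigidity.

\begin{corollary}\label{thin}
Let $\Omega$ be a bounded convex domain of class $C^2$ and let $\Omega^\eps\doteq\{(x,\eps y);\ (x,y)\in\Omega\}$. Then
\[
\lim_{\eps\to0}\eps^2\,C_B(\Omega^\eps)=\Lambda_0\doteq\sup\bigg\{\frac{\int_Ga\,q^2}{\int_G\tau|\nabla q|^2}\,;\ q\in H^1(G)\setminus\{0\}\,,\ \int_Gaq=0\bigg\}\,.
\]
\end{corollary}
\begin{proof}
By Theorem \ref{main} we may replace $C_B$ with $\Lambda$. Write the torsion function of $\Omega^\eps$ at $(x,\eps y)$ as $\eps^2W_\eps(x,y)$. Then
$-\eps^2\Delta_xW_\eps-\Delta_yW_\eps=1$ in $\Omega$, and
\[
\mu_\eps\doteq\frac{1}{\eps^2\Lambda(\Omega^\eps)}=\inf\Big\{\int_\Omega W_\eps\big(|\nabla_xq|^2+\eps^{-2}|\nabla_yq|^2\big)\,;\ q\in H^1(\Omega)\cap L^2_0(\Omega)\,,\ \|q\|=1\Big\}\,.
\]
Let $\eps\le1$. Comparison with a quadratic function of $y$ shows that $W_\eps$ is uniformly bounded. Comparison with the torsion functions of interior tangent
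balls shows that $W_\eps\ge\kappa d$, with $\kappa>0$ independent of $\eps$. The energy identity bounds $\|\nabla_yW_\eps\|$. So every weak limit of $W_\eps$
solves the torsion problem in almost every section, and equals $W_0$. Since the functions $\sqrt{W_\eps}$ are concave, the convergence is locally uniform.

Testing with functions of $x$ alone gives $\limsup\mu_\eps\le1/\Lambda_0$. Conversely, take a sequence $\eps\to0$ realising $\liminf\mu_\eps$, and almost
minimisers $q_\eps$. Then $\int_\Omega d|\nabla q_\eps|^2$ is bounded and $\int_\Omega d|\nabla_yq_\eps|^2\to0$. Hardy's inequality
$\int_\Omega d^{-1/2}q^2\le C\int_\Omega(d^{3/2}|\nabla q|^2+q^2)$ rules out concentration at $\partial\Omega$. Hence a subsequence converges, strongly in
$L^2(\Omega)$ and weakly in $H^1_{\rm loc}(\Omega)$, to a function $q=q(x)$ with zero mean and unit norm. By lower semicontinuity,
$\int_G\tau|\nabla q|^2\le\liminf\mu_\eps$. As $\sqrt{W_0}$ is concave, the dilations used in Lemma \ref{space} approximate $q$ in $L^2(\Omega)$ by functions of
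$H^1(G)$ whose energy is at most $\theta^{-n}\int_G\tau|\nabla q|^2$. Therefore $1/\Lambda_0\le\liminf\mu_\eps$.
\end{proof}

\appendix
\section{Examples}

\begin{example}[Ellipsoids]\label{ell}
Let $\Omega=\{\sum_ja_j^2x_j^2<1\}$ with $0<a_1\le\dots\le a_n$, and put $S\doteq\sum_ja_j^2$. Then $w=(1-\sum_ja_j^2x_j^2)/(2S)$. The mean values of $w$ and $x_1^2$
are $1/((n+2)S)$ and $1/((n+2)a_1^2)$, so the choice $q=x_1$ gives $\Lambda\ge S/a_1^2$. By \cite[Chapter 10]{AKMP}, $C_B=S/a_1^2$. Hence $C_B=\Lambda$.
\end{example}

\begin{example}[Cylinders]\label{cyl}
Let $\Omega=(0,L)\times\{y\in\R^{n-1};\ |y|<1\}$ with $L\ge2$. By the maximum principle $w\le(1-|y|^2)/(2(n-1))$, and this function has mean value $1/(n^2-1)$ on
each cross section. The choice $q=\cos(\pi x_1/L)$ gives
\[
C_B(\Omega)\ge\Lambda(\Omega)\ge\frac{(n^2-1)L^2}{\pi^2}\,.
\]
Here $r=1$, $D=\sqrt{L^2+4}$ and $|\partial\Omega|/|\Omega|=n-1+2/L$. Letting $L\to\infty$ yields the lower bounds used in Theorem \ref{PW}.
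\end{example}

\begin{example}[Cones]\label{cone}
Let $\Omega=\{(x_1,y)\in(0,1)\times\R^{n-1};\ |y|<\eps x_1\}$ with $0<\eps<1$. By the maximum principle $w\le(\eps^2x_1^2-|y|^2)/(2(n-1-\eps^2))$. Averaging over
cross sections, we find for $q=x_1^{-\alpha}$ with $0<\alpha<n/2$ that
\[
\E(q)\le\frac{\alpha^2\eps^2}{(n-1-\eps^2)(n+1)}\,\|q\|^2<\infty\,.
\]
As $\alpha\to n/2$, the norm $\|q\|$ diverges while the mean of $q$ stays bounded. By Lemma \ref{space},
\[
C_B(\Omega)\ge\Lambda(\Omega)\ge\frac{4(n-1-\eps^2)(n+1)}{n^2\eps^2}\,.
\]
Since $\eps D/r\to1$ as $\eps\to0$, for $n=3$ we obtain $\liminf_{\eps\to0}C_B(\Omega)\,r^2/D^2\ge32/9$.
\end{example}

\end{document}
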